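\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\FI}{\mathrm{FI}}

\title{Asymptotic Koszulity of twisted commutative algebras}
\author{Claude}
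\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We call a module asymptotically Koszul if its $i$-th syzygies lie in degrees
at most $i+o(i)$. We first show that, over $\C$, the noetherianity conjecture
for twisted commutative algebras is equivalent to the asymptotic Koszulity of
all finitely generated modules. We then prove, unconditionally and for
generators of any degree, the optimal bound $i+O(\sqrt i)$ for vector bundles
on algebras with an isolated singularity, and for hook-bounded modules. The
main tool is a Bochner inequality on Fock space whose constants do not depend
on the dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper asks what remains of Koszulity, and of the regularity theorem for
$\FI$-modules, over twisted commutative algebras with generators of arbitrary
degree. We fix our terminology first and then describe the results.

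\subsection{Notations and conventions}
We work over $\C$. A \emph{polynomial functor} is a direct sum of Schur
functors $\bS_\lambda$. It is \emph{finite} if the sum is finite, and its
\emph{degree} is then the largest $|\lambda|$ which occurs. Polynomial
functors can be evaluated on vector spaces and on super vector spaces, which
are always finite dimensional. A \emph{twisted commutative algebra} (tca) is a
commutative algebra in the category of polynomial functors. It is
\emph{noetherian} if submodules of finitely generated modules are finitely
generated.

Throughout, $P$ is a finite polynomial functor and
\[
A=\Sym(P),\qquad A_n=\Sym^n(P),\qquad \m=\bigoplus_{n>0}A_n .
\]
Every finitely generated tca is a quotient of such an $A$. Unless we say
otherwise, modules and ideals are graded compatibly with this grading. For an
$A$-module $M$, let
\[
t_i(M)=\sup\{n\mid \Tor_i^A(M,\C)_n\neq 0\}.
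\]
Thus $t_i(M)$ bounds the degrees of the minimal $i$-th syzygies of $M(V)$ over
the polynomial ring $A(V)$ for all $V$ at once.

\begin{definition}
A finitely generated $A$-module $M$ is \emph{asymptotically Koszul} if
$t_i(M)<\infty$ for all $i$ and $\limsup_i t_i(M)/i\leqslant 1$. It
\emph{satisfies the square root bound} if there is a constant $C$ such that
\[
t_i(M)\leqslant i+C\sqrt{i+1}\qquad\text{for all } i\geqslant 0 .
\]
\end{definition}

\subsection{Noetherianity and asymptotic Koszulity}
For $P(V)=V^{\oplus d}$, modules over $A$ are modules over the category
$\FI_d$. Gan and Li \cite{GL} proved that $\FI_d$ and several related
categories are Koszul. A stronger statement is that every finitely generated
module has $t_i(M)\leqslant i+C$. This is due to Sam and Snowden
\cite{SS1,SS2}, and for $\FI$ over $\Z$ to Church and Ellenberg \cite{CE}.

That statement fails for $P=\Sym^2$, where $t_i(M)-i$ can grow like $\sqrt i$
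(Example \ref{optimal}). For general $P$, even the finiteness of $t_1(M)$ is a
well-known conjecture, namely that every finitely generated tca is noetherian.
The conjecture was proved for some algebras of degree two by Nagpal, Sam and
Snowden \cite{NSS}, and up to radicals by Draisma \cite{Dr} and Snowden
\cite{Sn}. Its analogue in characteristic two is false \cite{Ga}.

Noetherianity is a qualitative property, with no evident bearing on the growth
of $t_i(M)$. Our first theorem says that the conjecture determines this growth
to first order.

\begin{theorem}\label{main1}
The following are equivalent:
\begin{enumerate}
\item every finitely generated tca is noetherian;
\item for every finite $P$, every finitely generated $\Sym(P)$-module is
asymptotically Koszul.
\end{enumerate}
\end{theorem}

We do not prove these equivalent statements in general. The other results of
this paper are unconditional. They establish a sharp form of (2) for two
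classes of modules, with no restriction on the degree of $P$.

\subsection{Isolated singularities}
Let $I\subset A$ be an ideal, $R=A/I$, and $V$ a super vector space. A
\emph{point} of $R(V)$ is an even linear form $z:P(V)\to\C$ at which $I(V)$
vanishes. We say that $R$ \emph{has an isolated singularity} if, for every
super vector space $V$ and every nonzero point $z$ of $R(V)$, the ideal $I(V)$
is generated near $z$ by elements with linearly independent differentials at
$z$. A \emph{vector bundle} is a finitely generated $R$-module $M$ such that
$M(V)$ is free over $R(V)$ at all these points. Super vector spaces appear
because ordinary points do not detect the radical of an ideal in a tca
\cite{Sn}. For singular loci in the purely even setting, see \cite{CDD,CDS}.

\begin{theorem}\label{main2}
Suppose that $R=A/I$ has an isolated singularity. Then $R$, and more generally
every vector bundle over $R$, satisfies the square root bound.
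\end{theorem}

The ideal $I$ is not assumed to be finitely generated. The proof bounds the
Laplacian of the Koszul complex from below, in the tradition of Bochner and of
Garland \cite{Gar}. The required input is an estimate for $df$ modulo $I$,
where $f\in I$, in the Fock norm.

In a fixed number of variables, such estimates belong to the study of
essential normality. Guo and Wang \cite{GW} treated principal ideals,
Eschmeier \cite{Es} and Shalit \cite{Sh} found the relation with division
estimates, and smooth varieties were treated in \cite{EE,DTY}. Proofs for all
homogeneous ideals have just appeared \cite{BD,DFT}. We do not use these
results, since we need constants independent of the number of variables and
also the exact leading constant.

\subsection{Hook-bounded modules}
A polynomial functor is \emph{hook-bounded} if there are $a,b\geqslant0$ such
that $\lambda_{a+1}\leqslant b$ for each of its constituents $\bS_\lambda$.
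For these functors no condition on the singularities is needed.

\begin{theorem}\label{main3}
Every finitely generated hook-bounded $A$-module satisfies the square root
bound.
\end{theorem}

This applies, for instance, to all secant varieties of Veronese and Pl\"ucker
embeddings. The proof is a variant of the geometric technique of \cite{We},
in which a theorem of Raicu and Weyman \cite{RW} replaces Bott's theorem. The
square root is optimal in both Theorem \ref{main2} and Theorem \ref{main3}.

Asymptotic Koszulity yields Koszul algebras in the usual sense, uniformly in
the dimension.

\begin{corollary}\label{main4}
Suppose that $R=A/I$ is asymptotically Koszul; for example, it has an isolated
singularity or is hook-bounded. Then there is $k_0$ such that the Veronese
algebra $\bigoplus_n R_{kn}(V)$ is Koszul for all $k\geqslant k_0$ and all
vector spaces $V$.
\end{corollary}

\subsection{Structure of the paper}
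Section \ref{prelim} contains preliminaries, and Section \ref{criterion}
proves Theorem \ref{main1}. Section \ref{local} converts smoothness into
polynomial identities, which Section \ref{fock} uses to prove Theorem
\ref{main2}. Theorem \ref{main3} is proved in Section \ref{hook}. Section
\ref{examples} proves Corollary \ref{main4} and gives examples.

\section{Modules over twisted commutative algebras}\label{prelim}

\subsection{Syzygies}
The category of polynomial functors is semisimple, so the free modules
$F\otimes A$ are projective. The functor $\Tor_i^A(M,\C)_{i+n}$ is the
homology of the Koszul complex
\[
\Lambda^{i+1}P\otimes M_{n-1}\xrightarrow{\ \delta\ }\Lambda^iP\otimes M_n
\xrightarrow{\ \delta\ }\Lambda^{i-1}P\otimes M_{n+1}.
\]
A subquotient $M$ of a finitely generated module is bounded below and has
finite graded pieces. Hence it is finitely generated if and only if
$t_0(M)<\infty$. The Koszul complex and the long exact sequence of $\Tor$ give
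the following lemma.

\begin{lemma}\label{twothree}
A module which is a finite functor satisfies the square root bound. If two
terms of a short exact sequence satisfy the square root bound, then so does
the third.
\end{lemma}

\subsection{Internal Hom and socles}
For a finite functor $F$ and an $A$-module $N$, define an $A$-module
$\cH(F,N)$ by
\[
\cH(F,N)(W)=\Nat_V\bigl(F(V),\,N(W\oplus V)\bigr),
\]
where $A(W)$ acts on the target. Thus
$N(W\oplus V)=\bigoplus_\lambda\cH(\bS_\lambda,N)(W)\otimes\bS_\lambda(V)$.
For every polynomial functor $X$, there is the standard adjunction
\begin{equation}\label{adjunction}
\Nat(X,\cH(F,N))=\Nat(X\otimes F,N).
\end{equation}

\begin{lemma}\label{hom}
The functor $\cH(F,-)$ is exact. It preserves finitely generated modules and
finitely presented modules.
\end{lemma}

\begin{proof}
Exactness follows from semisimplicity. Write $P(W\oplus V)=P(W)\oplus P^+$,
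where $P^+$ has positive degree in $V$. For $H$ finite,
\[
(H\otimes A)(W\oplus V)=H(W\oplus V)\otimes\Sym(P^+)\otimes A(W).
\]
The part of $H(W\oplus V)\otimes\Sym(P^+)$ of a given degree in $V$ is a
finite functor of $(W,V)$. So $\cH(F,H\otimes A)$ is finitely generated and
free.
\end{proof}

The \emph{socle} $\soc(N)$ is the largest subfunctor of $N$ killed by $P$. By
\eqref{adjunction}, it is the kernel of the $A$-linear map
\[
\eta_N:N\longrightarrow\cH(P,N),\qquad x\longmapsto(h\mapsto hx).
\]
This description shows that $\soc(N\otimes X)=\soc(N)\otimes X$ for every
polynomial functor $X$. We call $N$ \emph{torsion} if each finite subfunctor
is killed by a power of $\m$.

\begin{lemma}\label{socle}
If $N$ is torsion and $\soc(N)$ vanishes in degrees $>c$, then so does $N$.
\end{lemma}

\begin{proof}
If $X\subset N_n$ is nonzero and finite, then the last nonzero term of the
sequence $X,A_1X,A_2X,\ldots$ lies in the socle and has degree $\geqslant n$.
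\end{proof}

\section{A criterion for asymptotic Koszulity}\label{criterion}

Koszul cycles of homological degree $a+b$ are a direct summand of iterated
Koszul cycles of degrees $a$ and $b$. Bruns, Conca and R\"omer \cite{BCR} used
this to bound syzygies; see also \cite{ACI}. We control all iterates
simultaneously, by placing them in one module over a larger tca.

Fix $k\geqslant1$. Let $T$ be the functor $T(V)=V$, and put
\[
L=\bigoplus_{l=1}^k\Lambda^lP,\qquad U=\bigoplus_{l=1}^k\Lambda^{l+1}P,
\qquad A'=A\otimes\Sym(U\otimes T).
\]

\begin{proposition}\label{key}
Suppose that $A'$ is noetherian. For every finitely generated $A$-module $M$,
there is a constant $c$ such that $t_i(M)\leqslant i+\lceil i/k\rceil+c$ for
all $i$.
\end{proposition}

\begin{proof}
The Koszul differential gives a map $\delta:U\to L\otimes A_1$. For
$m\geqslant1$, let $B^m$ be the image of
\[
\delta^{\otimes m}:U^{\otimes m}\otimes M\longrightarrow L^{\otimes m}\otimes M .
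\]
Let $Z^m\subset L^{\otimes m}\otimes M$ be the common kernel of the $m$ Koszul
differentials which act on the $m$ factors. Then $B^m\subset Z^m$, and both
are stable under $S_m$, which permutes the factors without signs.

For $h\in P(V)$, let $\epsilon_h$ be exterior multiplication by $h$. Since
$\delta\epsilon_h+\epsilon_h\delta=h$, every $x\in Z^m(V)$ satisfies
\[
h_1\cdots h_m\,x=\delta^{\otimes m}
(\epsilon_{h_1}\otimes\cdots\otimes\epsilon_{h_m})\,x .
\]
Hence $Z^m/B^m$ is torsion.

\medskip
\emph{Claim}: There is $c$, independent of $m$, such that $Z^m$ and $B^m$
agree in $L^{\otimes m}\otimes M_n$ whenever $n>m+c$.
\medskip

Let $E=\Sym(L\otimes T)\otimes M$. It is an $A'$-module, with $U\otimes T$
acting through $\delta$. Give $\Sym^m(L\otimes T)\otimes M_n$ the
\emph{weight} $n-m$. Then $P$ has weight $1$ and $U\otimes T$ has weight $0$.
The $A'$-submodule of $E$ generated by $M$ is
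\[
B=M\oplus\bigoplus_{m\geqslant1}(B^m\otimes T^{\otimes m})_{S_m},
\]
and it is finitely generated.

Let $S\subset E$ be the preimage of $\soc(E/B)$, the socle being taken with
respect to $P$. The $A'$-linear map $\eta_E$ sends $S$ into $\cH(P,B)$. By
Lemma \ref{hom}, applied to $A'$, this module is finitely generated. As $A'$
is noetherian, $S/\soc(E)$ is finitely generated. Its quotient
$S/(B+\soc(E))$ is killed by $P$, so its weights are bounded above.

The algebra $A$ is a quotient of $A'$, so $\soc(M)$ is finitely generated and
lies in finitely many degrees. Thus the weights of
$\soc(E)=\Sym(L\otimes T)\otimes\soc(M)$ are also bounded above. We conclude
that $\soc(E/B)$ has weights $\leqslant c$ for some $c$.

For each $m$, the module $((Z^m/B^m)\otimes T^{\otimes m})_{S_m}$ is a torsion
$A$-submodule of $E/B$. By Lemma \ref{socle}, it vanishes in weights $>c$.
Since $V^{\otimes m}$ contains the regular representation of $S_m$ when
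$\dim V\geqslant m$, the claim follows.

Now let $i\geqslant 1$ and $m=\lceil i/k\rceil$. Write $i=l_1+\cdots+l_m$ with
$1\leqslant l_r\leqslant k$. Let $x\in\Lambda^iP\otimes M_n$ be a cycle, where
$n>m+c$. The comultiplication
$\Delta:\Lambda^iP\to\bigotimes_r\Lambda^{l_r}P$ sends $x$ into $Z^m$, and so
into $B^m$ by the claim. Exterior multiplication sends $B^m$ to boundaries,
because
\[
\delta u_1\wedge\cdots\wedge\delta u_m\cdot y
=\delta(u_1\wedge\delta u_2\wedge\cdots\wedge\delta u_m\cdot y).
\]
It sends $\Delta x$ to $\binom{i}{l_1,\ldots,l_m}x$. Hence $x$ is a boundary.
Enlarging $c$ takes care of $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If (1) holds, then Proposition \ref{key} applies for every $k$, which gives
(2). Suppose that (2) holds, and let $F$ be a finitely generated free
$A$-module. A graded submodule $N\subset F$ has $t_1(F/N)<\infty$, so it is
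finitely generated. An ungraded submodule is then finitely generated because
its module of top degree terms is. So $A$ and its quotients are noetherian.
\end{proof}

\section{Local conditions}\label{local}

\emph{In this section and the next, $d$ is the degree of $P$ and
$W=\C^{d|d}$.}

\subsection{Localization}
Let $z$ be a point of $A(W)$, and let $N$ be a subquotient of a finitely
generated module. We define two functors of a vector space $V$:
\begin{itemize}
\item $N_z(V)$ is the localization of the $A(W)$-module $N(W\oplus V)$ at $z$;
\item $N[z](V)$ is the fiber of $N(W\oplus V)$ at the point $(z,0)$.
\end{itemize}
The homogeneous pieces of $N_z(V)$, for the degree in $V$, are finitely
generated over the noetherian local ring $A(W)_z$. So Nakayama's lemma holds:
if $N[z]=0$, then $N_z=0$.

We use the following theorem of Snowden \cite[Theorem A and Section 3]{Sn}. If
$X$ is a finite subfunctor of a tca, and every element of $X(V)$ is nilpotent
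for every super vector space $V$, then $X^s=0$ for some $s$.

\begin{lemma}\label{null}
Let $\mathfrak c\subset A$ be an ideal such that $\mathfrak c(W)$ vanishes at
no nonzero point. Then $\mathfrak c$ contains a power of $\m$.
\end{lemma}

\begin{proof}
Suppose that $\mathfrak c(V)$ vanishes at a point $z\ne0$, for some super
vector space $V$. Then $z$ is nonzero on some weight vector of $P(V)$, and a
weight vector involves at most $d$ basis vectors. So $z$ has nonzero pullback
along some even linear map $W\to V$, which is a contradiction. Hence all
elements of $P(V)$ are nilpotent modulo $\mathfrak c(V)$, and Snowden's
theorem applies.
\end{proof}

\begin{lemma}\label{split}
Let $R=A/I$, let $F$ be a finite functor, and let $L$ be an $R$-module
generated by a finite subfunctor $G$ of one degree. Let
$\varphi:L\to F\otimes R$ be a homogeneous map such that $\varphi[z]$ is
injective for all nonzero points $z$ of $R(W)$. Then for all large $s$ there
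is a homogeneous $R$-linear map $\tau:A_s\otimes F\otimes R\to L$ with
\[
\tau(h\otimes\varphi(x))=hx\qquad(h\in A_s,\ x\in L).
\]
\end{lemma}

\begin{proof}
Extending linearly and composing with $\varphi$ defines a map
$\varphi^*:\cH(F,L)\to\cH(G,L)$. The inclusion $G\subset L$ is an element
$\iota\in\cH(G,L)(0)$. Let $\mathfrak c\subset A$ be the annihilator of its
class in the cokernel of $\varphi^*$. Then $I\subset\mathfrak c$.

Let $z$ be a nonzero point of $R(W)$. By semisimplicity, $\varphi[z]$ has a
natural retraction, and this retraction lifts to an $R_z$-linear map
$\psi:(F\otimes R)_z\to L_z$. By Nakayama's lemma, the endomorphism
$\psi\varphi$ of $L_z$ is surjective. It is then bijective, since each
homogeneous piece of $L_z(V)$ is a noetherian module. Restricting
$(\psi\varphi)^{-1}\psi$ to $F(V)$ gives an element of the localization of
$\cH(F,L)(W)$ at $z$ which $\varphi^*$ sends to $\iota$. Therefore
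$\mathfrak c(W)$ does not vanish at $z$.

By Lemma \ref{null}, $A_s\subset\mathfrak c$ for large $s$. So the map
$A_s\to\cH(G,L)$, $h\mapsto h\iota$, lifts to $\cH(F,L)$. The adjunction
\eqref{adjunction} turns this lift into $\tau$.
\end{proof}

\subsection{Smooth pairs}
We shall only use the following part of the hypotheses of Theorem
\ref{main2}.

\begin{definition}
Let $R=A/I$, and let $M$ be a finitely generated $R$-module. We call $(I,M)$ a
\emph{smooth pair} if, for all nonzero points $z$ of $R(W)$ and all vector
spaces $V$:
\begin{itemize}
\item[(S1)] the differential $I[z](V)\to P(W\oplus V)$ is injective;
\item[(S2)] $M(W\oplus V)$ is free over $R(W\oplus V)$ at $(z,0)$.
\end{itemize}
A smooth pair is \emph{standard} if $M=(H\otimes A)/N$, where $H$ is finite
and lies in degree $0$, and $I$ and $N$ are generated in one and the same
degree $e\geqslant2$.
\end{definition}

\begin{lemma}\label{approx}
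Let $(I,M)$ be a smooth pair with $M=(H\otimes A)/N$, where $H$ is finite and
lies in degree $0$. Let $I^\circ$ and $N^\circ$ be generated by $I_e$ and
$N_e$, and put $M^\circ=(H\otimes A)/N^\circ$. For all large $e$, the pair
$(I^\circ,M^\circ)$ is a standard smooth pair and $N/N^\circ$ is torsion.
\end{lemma}

\begin{proof}
Let $d'=d+\deg H$, and let $z\neq0$ be a point of $A(W)$. If $z$ is a point of
$R(W)$, then $I[z]$ embeds in $P(W\oplus-)$ by (S1), and
$(N/(H\otimes I))[z]$ embeds in $H(W\oplus-)$ by (S2). Otherwise $I[z]=\C$ and
$N[z]=H(W\oplus-)$. In both cases $I[z]$ and $N[z]$ have degree
$\leqslant d'$.

Take $e\geqslant 2$ such that $I(W\oplus\C^{d'})$ and $N(W\oplus\C^{d'})$ are
generated in degrees $\leqslant e$. As $z\neq0$, the functors $(I/I^\circ)[z]$
and $(N/N^\circ)[z]$ vanish on $\C^{d'}$. They have degree $\leqslant d'$, so
they are zero. Thus $I^\circ_z=I_z$ and $N^\circ_z=N_z$ for all $z\neq0$.
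Since $H\otimes I^\circ\subset N^\circ$, the first assertion follows.

For a finite homogeneous subfunctor $X\subset N/N^\circ$, apply Lemma
\ref{null} to the annihilator of the inclusion, viewed as an element of
$\cH(X,N/N^\circ)(0)$. This shows that $X$ is killed by a power of $\m$.
\end{proof}

For a standard smooth pair, put $G=I_e$ and $G'=N_e$. Let
\[
g:G\otimes A\to A,\qquad g':G'\otimes A\to H\otimes A
\]
be the multiplication maps, and let
\[
J:G\otimes A\to P\otimes A,\qquad J':G'\otimes A\to P\otimes H\otimes A
\]
be the $A$-linear maps which send a generator to its differential.

\begin{proposition}\label{identities}
For a standard smooth pair, there are $s\geqslant e$ and homogeneous
$A$-linear maps
\begin{gather*}
\tau:A_s\otimes P\otimes A\to G\otimes A,\qquad
\rho:A_s\otimes G\otimes A\to G\otimes G\otimes A,\\
\tau':A_s\otimes H\otimes A\to G'\otimes A
\end{gather*}
such that, for $h\in A_s$, $x\in G\otimes A$ and $x'\in G'\otimes A$,
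\begin{align}
hx-\tau(h\otimes Jx)-(1\otimes g)\rho(h\otimes x)&\in\Ker g,\label{id1}\\
hx'-\tau'(h\otimes g'x')&\in (g')^{-1}(H\otimes I).\label{id2}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma \ref{split} to the differential $I/I^2\to P\otimes R$ and to the
inclusion $N/(H\otimes I)\to H\otimes R$. Lift the resulting maps to
$G\otimes A$ and $G'\otimes A$. This gives $\tau$, $\tau'$ and \eqref{id2}.
The map $h\otimes x\mapsto hx-\tau(h\otimes Jx)$ takes values in
$g^{-1}(I^2)=\Ker g+G\otimes I$. Its source is projective, which gives $\rho$.
\end{proof}

\section{Estimates on Fock space}\label{fock}

\emph{In this section, functors are evaluated on $V=\C^r$. The letter $C$
denotes constants independent of $r$ and of the degree $n$. The phrase ``for
large $n$'' refers to a threshold independent of $r$.}

\subsection{Inner products}
Embed each finite functor in a finite sum of tensor powers of $V$, and
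restrict the standard Hermitian inner product. A natural transformation of
finite functors extends to these tensor powers, where it is a fixed linear
combination of permutation operators. Hence \emph{its norm is bounded
independently of $r$}.

Let $y_\alpha$ be an orthonormal basis of $P(V)$. The Fock inner product on
$A(V)$ makes the monomials $y^\gamma$ orthogonal, with
$\|y^\gamma\|^2=\gamma!$. On each $A_j$ it is $j!$ times the inner product
induced from $P^{\otimes j}$. We write $p^*$ for the adjoint of multiplication
by $p$, so that $y_\alpha^*=\partial_\alpha$. The Leibniz rule gives the
classical identity (see \cite{NS})
\begin{equation}\label{wick}
\langle pu,qv\rangle=\sum_\gamma\frac1{\gamma!}
\bigl\langle(\partial^\gamma q)^*u,\ (\partial^\gamma p)^*v\bigr\rangle .
\end{equation}
The adjoint of the multiplication map $\mu:A_j\otimes A\to A$ is
\[
\partial^{(j)}u=\sum_{|\gamma|=j}\frac{y^\gamma}{\gamma!}\otimes\partial^\gamma u,
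\]
and we write $\partial=\partial^{(1)}$. For $u\in A_n$, one has
\begin{equation}\label{euler}
\mu\,\partial^{(j)}u=\binom nj u,\qquad
\|\partial^{(j)}u\|^2=\binom nj\|u\|^2 .
\end{equation}
On $F\otimes A$, these operators act on the factor $A$.

\begin{lemma}\label{commutator}
Let $F,F'$ be finite, and let $\varphi:F\otimes A\to F'\otimes A$ be the
$A$-linear extension of a natural map $F\to F'\otimes A_a$. Fix $s\geqslant1$.
For $n\geqslant1$ and $x\in F\otimes A_n$,
\[
\|\varphi x\|\leqslant Cn^{a/2}\|x\|,\qquad
\|\partial^{(s)}\varphi x-(1\otimes\varphi)\partial^{(s)}x\|
\leqslant Cn^{(s+a)/2-1}\|x\| .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{euler}. By the Leibniz rule, the
difference in the second bound is a sum of terms in which $j\geqslant1$
derivatives fall on the coefficients of $\varphi$. Such a term is the
composition of $\partial^{(s-j)}$, a natural map
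\[
F\otimes A_{s-j}\to A_s\otimes F'\otimes A_{a-j},
\]
and multiplication by $A_{a-j}$. Its norm is at most
$Cn^{(s-j)/2}n^{(a-j)/2}$.
\end{proof}

\subsection{Division}
\emph{Until the end of Subsection \ref{bochner}, $(I,M)$ is a standard smooth
pair.}

\begin{proposition}\label{division}
For large $n$, every $f\in I_n$ can be written as $f=gx$, where
$x\in G\otimes A_{n-e}$ satisfies
\[
\|x\|^2\leqslant Cn^{1-e}\|f\|^2,\qquad
\|Jx\|^2\leqslant\Bigl(1+\frac Cn\Bigr)\|f\|^2 .
\]
\end{proposition}

\begin{proof}
Let $x$ be the preimage of $f$ orthogonal to $\Ker g$. Write
$x=\sum_a g_a\otimes x_a$ in an orthonormal basis $g_a$ of $G$, and put
\[
S_k=\sum_{|\gamma|=k}\frac1{\gamma!}\sum_{a,b}
\bigl\langle(\partial^\gamma g_b)^*x_a,\ (\partial^\gamma g_a)^*x_b\bigr\rangle .
\]
Apply \eqref{wick} to $f=\sum_a g_ax_a$ and to the components
$\sum_a(\partial_\alpha g_a)x_a$ of $Jx$. This gives
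\[
\|f\|^2=\sum_{k=0}^eS_k,\qquad \|Jx\|^2=\sum_{k=1}^e kS_k .
\]

Since $x$ is orthogonal to the relations $g_a\otimes g_bu-g_b\otimes g_au$, we
have $g_b^*x_a=g_a^*x_b$. Hence
\[
S_0=\sum_{a,b}\|g_b^*x_a\|^2=\|(1\otimes g)^*x\|^2 .
\]
Next, let
\[
w=\sum_a\partial^{(k)}g_a\otimes\partial^{(e-k)}x_a
\in A_k\otimes A_{e-k}\otimes A_{e-k}\otimes A .
\]
Then $S_k=\langle\theta w,w\rangle$, where $\theta$ exchanges the two middle
factors. By \eqref{euler}, $|S_k|\leqslant\|w\|^2\leqslant Cn^{e-k}\|x\|^2$.
The term $S_1$ cancels from $\|Jx\|^2-\|f\|^2$, and we obtain
\begin{equation}\label{basic}
S_0+\|Jx\|^2\leqslant\|f\|^2+Cn^{e-2}\|x\|^2 .
\end{equation}

We now use smoothness. Apply \eqref{id1} to $\partial^{(s)}x$, and take the
inner product with $x$. As $x$ is orthogonal to $\Ker g$,
\[
\binom{n-e}{s}\|x\|^2=\bigl\langle\tau(1\otimes J)\partial^{(s)}x,\ x\bigr\rangle
+\bigl\langle\rho\,\partial^{(s)}x,\ (1\otimes g)^*x\bigr\rangle .
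\]
The coefficients of $J$, $\tau$ and $\rho$ have degrees $e-1$, $s-e+1$ and
$s-e$. By Lemma \ref{commutator}, the two terms on the right are bounded by
\[
Cn^{(s-e+1)/2}\bigl(n^{s/2}\|Jx\|+n^{(s+e-3)/2}\|x\|\bigr)\|x\|
\quad\text{and}\quad Cn^{s-e/2}\|x\|\sqrt{S_0}.
\]
Dividing by $n^s\|x\|$, we find
\[
\|x\|\leqslant Cn^{(1-e)/2}\bigl(\|Jx\|+\sqrt{S_0}\bigr)+Cn^{-1}\|x\| .
\]
Together with \eqref{basic}, this gives
$\|x\|^2\leqslant Cn^{1-e}\|f\|^2+Cn^{-1}\|x\|^2$. For large $n$ the last term
can be absorbed, which proves the first bound. Substituting it into
\eqref{basic} proves the second.
\end{proof}

\begin{lemma}\label{hankel}
For large $n$ and $x\in G'\otimes (I_{n-e})^\perp$, the orthogonal projection
$w$ of $g'x$ to $H\otimes I_n$ satisfies $\|w\|\leqslant Cn^{(e-1)/2}\|x\|$.
\end{lemma}

\begin{proof}
By Proposition \ref{division}, $w=(1\otimes g)u$ with
$\|u\|\leqslant Cn^{(1-e)/2}\|w\|$. The operator $g^*$ is $\partial^{(e)}$
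followed by the orthogonal projection $A_e\to G$, and $(1\otimes g^*)x=0$. So
Lemma \ref{commutator} gives $\|(1\otimes g^*)g'x\|\leqslant Cn^{e-1}\|x\|$.
Now use $\|w\|^2=\langle(1\otimes g^*)g'x,u\rangle$.
\end{proof}

For $f\in H\otimes A$, let $Df$ be the orthogonal projection of $\partial f$
to $P\otimes N^\perp$. In degree $n$, the trivial bound is
$\|Df\|^2\leqslant n\|f\|^2$. On $N$, the factor $n$ can be replaced by almost
$1$.

\begin{proposition}\label{conormal}
For large $n$ and $f\in N_n$, one has $\|Df\|^2\leqslant(1+C/n)\|f\|^2$.
\end{proposition}

\begin{proof}
Since $\partial(gx)\equiv Jx$ modulo $P\otimes I$, Proposition \ref{division}
proves the bound for elements of $H\otimes I$. Write $f=f_1+f_2$, where
$f_1\in H\otimes I$ and $f_2\in N$ is orthogonal to $H\otimes I$.

Choose $x\in G'\otimes A_{n-e}$ orthogonal to $(g')^{-1}(H\otimes I)$ such
that $w=g'x-f_2$ lies in $H\otimes I$. Then $x$ is orthogonal to
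$G'\otimes I$, so $\|w\|\leqslant Cn^{(e-1)/2}\|x\|$ by Lemma \ref{hankel}.
Apply \eqref{id2} to $\partial^{(s)}x$ and take the inner product with $x$. By
Lemma \ref{commutator},
\begin{align*}
\binom{n-e}s\|x\|^2&=\bigl\langle\tau'(1\otimes g')\partial^{(s)}x,\ x\bigr\rangle\\
&\leqslant Cn^{(s-e)/2}\bigl(n^{s/2}\|g'x\|+n^{(s+e)/2-1}\|x\|\bigr)\|x\| .
\end{align*}
Hence $\|x\|\leqslant Cn^{-e/2}\|f_2\|+Cn^{-1/2}\|x\|$. For large $n$, it
follows that $\|x\|\leqslant Cn^{-e/2}\|f_2\|$.

Now $\partial(g'x)\equiv J'x$ modulo $P\otimes N$, and
$\|Dw\|\leqslant C\|w\|$ by the case already proved. Therefore
\[
\|Df_2\|\leqslant\|J'x\|+C\|w\|\leqslant Cn^{(e-1)/2}\|x\|
\leqslant Cn^{-1/2}\|f_2\| .
\]
Thus $\|Df\|\leqslant(1+C/n)^{1/2}\|f_1\|+Cn^{-1/2}\|f_2\|$, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{The Koszul Laplacian}\label{bochner}

\begin{proposition}\label{standard}
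If $(I,M)$ is a standard smooth pair, then $M$ satisfies the square root
bound.
\end{proposition}

\begin{proof}
Identify $M$ with $N^\perp$, which is stable under the $\partial_\alpha$. Then
$y_\alpha$ acts by its compression $Y_\alpha$, whose adjoint is
$\partial_\alpha$. Let $\epsilon_\alpha$ be exterior multiplication by
$y_\alpha$, and let $\iota_\alpha$ be its adjoint, for the inner product in
which the exterior monomials are orthonormal. We have
$\delta=\sum_\alpha\iota_\alpha Y_\alpha$. On $\Lambda^iP\otimes M_n$,
\[
\delta\delta^*+\delta^*\delta=n+\sum_{\alpha,\beta}\epsilon_\beta\iota_\alpha
(\partial_\beta Y_\alpha-Y_\alpha\partial_\beta).
\]
Let $\omega\in\Lambda^iP\otimes M_n$ and $u_\alpha=\iota_\alpha\omega$, so
that $\sum_\alpha\|u_\alpha\|^2=i\|\omega\|^2$. Then
\begin{align*}
\|\delta\omega\|^2+\|\delta^*\omega\|^2
&=n\|\omega\|^2+\Bigl\|\sum_\alpha Y_\alpha u_\alpha\Bigr\|^2
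-\sum_{\alpha,\beta}\langle\partial_\beta u_\alpha,\partial_\alpha u_\beta\rangle,\\
\Bigl\|\sum_\alpha y_\alpha u_\alpha\Bigr\|^2
&=i\|\omega\|^2+\sum_{\alpha,\beta}
\langle\partial_\beta u_\alpha,\partial_\alpha u_\beta\rangle ,
\end{align*}
where the second line is \eqref{wick}. Let $\Pi$ be the orthogonal projection
to $\Lambda^{i-1}P\otimes N$. Combining the two lines gives
\[
\|\delta\omega\|^2+\|\delta^*\omega\|^2
=(n+i)\|\omega\|^2-\Bigl\|\Pi\sum_\alpha y_\alpha u_\alpha\Bigr\|^2 .
\]
Multiplication followed by projection, $P\otimes M_n\to N_{n+1}$, is the
adjoint of $D$. By Proposition \ref{conormal}, for large $n$ the subtracted
term is at most $(1+C/n)\,i\|\omega\|^2$. Hence
\[
\|\delta\omega\|^2+\|\delta^*\omega\|^2\geqslant
\Bigl(n-\frac{Ci}n\Bigr)\|\omega\|^2,
\]
with $C$ and the threshold independent of $i$. So there are no harmonic
elements if $n$ is large and $n^2>Ci$. For such $n$, the functor
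$\Tor_i^A(M,\C)_{i+n}$ vanishes on every $\C^r$.
\end{proof}

\subsection{Removing finite presentation}

\begin{proof}[Proof of Theorem \ref{main2}]
We prove that $M$ satisfies the square root bound for every smooth pair
$(I,M)$. By Lemma \ref{twothree}, we may replace $M$ by a truncation
$M_{\geqslant j}$ and shift the grading. This preserves smooth pairs and finite
presentation. So we may assume that $M$ is generated in degree $0$. Take
$(I^\circ,M^\circ)$ as in Lemma \ref{approx}. By Proposition \ref{standard},
$M^\circ$ satisfies the bound. It remains to show that $N/N^\circ$ is finite.

If $M$ is finitely presented, then this holds for large $e$. So the assertion
is true for all smooth pairs whose module is finitely presented.

In general, put $M'=\cH(P,M^\circ)$, and let $M''$ be the cokernel of
$\eta:M^\circ\to M'$. Both are finitely presented by Lemma \ref{hom}. We claim
that $(I^\circ,M')$ and $(I^\circ,M'')$ are smooth pairs.

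Let $z\neq 0$ be a point of $R(W)$. Let $B$ and $B'$ be the local rings of
$(A/I^\circ)(W\oplus V)$ and $(A/I^\circ)(W\oplus V\oplus\C^d)$ at $(z,0)$. By
(S1), their completions are power series superalgebras. The map $B\to B'$ has
a retraction, so it is injective on cotangent spaces and hence flat. By (S2),
the localization of $M^\circ(W\oplus V\oplus\C^d)$ at $(z,0)$ is flat over
$B$. Now
\[
\Tor_1^B\bigl(\C,\ B\otimes M^\circ(W\oplus V\oplus\C^d)\bigr)
\]
(the tensor product being over $A(W\oplus V)$) is graded by the degree in
$\C^d$, and it vanishes at the graded maximal ideal. So it is zero, and each
homogeneous piece of $M^\circ(W\oplus V\oplus\C^d)$ becomes free over $B$. The
module $M'(W\oplus V)$ is a direct summand of a finite sum of such pieces.
Hence $M'$ satisfies (S2).

Choose an even $h\in P(W)$ with $z(h)\neq0$. The evaluation map
$M'\otimes P\to M^\circ$ sends $\eta(x)\otimes h$ to $hx$. So $\eta$ is split
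injective at $(z,0)$, and $M''$ satisfies (S2). This proves the claim.

By the finitely presented case, $M'$ and $M''$ satisfy the bound. By Lemma
\ref{twothree}, so do the image of $\eta$ and its kernel $\soc(M^\circ)$. In
particular, $\soc(M^\circ)$ lies in finitely many degrees. As $N/N^\circ$ is a
torsion submodule of $M^\circ$, it is finite by Lemma \ref{socle}.
\end{proof}

\section{Hook-bounded modules}\label{hook}

\emph{In this section, we fix $a,b\geqslant0$ and let $\mathfrak h$ be the set
of partitions with $\lambda_{a+1}\leqslant b$.}

For a polynomial functor $X$, let $X^\flat$ be its quotient by the
constituents outside $\mathfrak h$. These constituents are exactly those which
vanish on $\C^{a|b}$. So if $X$ is an $A$-module, then $X^\flat$ is a quotient
module.

We use the following consequence of the formula of Raicu and Weyman \cite{RW}.
Let $V,U$ be vector spaces, and let $\mathfrak a\subset\Sym(V\otimes U)$ be
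generated by $\bS_\lambda V\otimes\bS_\lambda U$, where $\lambda$ is an
$a'\times b'$ rectangle. If $\mathfrak a$ has a minimal $j$-th syzygy of
degree $n$, then
\[
n=(a'+q)(b'+q)+t,\qquad j=q^2+2q+2u+t
\]
for some integers $q,u,t\geqslant0$. In particular,
\begin{equation}\label{rw}
n-j\leqslant a'b'+(a'+b')\sqrt j .
\end{equation}

\begin{lemma}\label{flat}
There is a constant $C$ with the following property. For every finite functor
$X$, placed in degree $0$, one has $\Tor_i^A((X\otimes A)^\flat,\C)_n=0$
whenever $n-i>C\sqrt{n+1}$.
\end{lemma}

\begin{proof}
Fix vector spaces $V$ and $E$ with $\dim E\geqslant\dim V$, and let
\[
\mathcal O=\bigoplus_{\lambda\in\mathfrak h}\bS_\lambda V\otimes\bS_\lambda E^*,
\]
a quotient ring of $\Sym(V\otimes E^*)$. For a finite functor $F$, the
universal map $V\otimes\mathcal O\to E\otimes\mathcal O$ gives a complex
\[
Y(F)=\bigl[F(V)\otimes\mathcal O\to F(E)\otimes\mathcal O\bigr]
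\]
in cohomological degrees $0$ and $1$. Its differential identifies $F^\flat(V)$
with $(F(E)\otimes\mathcal O)^{\GL(E)}$, compatibly with tensor products.
Therefore the degree $n$ part of the Koszul complex of $(X\otimes A)^\flat(V)$
is
\[
\bigl(X(E)\otimes\Lambda^nY(P)\bigr)^{\GL(E)},
\]
with $\Tor_i$ in cohomological degree $p=n-i$.

The complex $\Lambda^nY(P)$ is a direct summand of $Y(P)^{\otimes n}$, and $X$
and $P$ are direct summands of sums of tensor powers of $T$. Factor
$V^{\otimes l}\to E^{\otimes l}$ into $l$ maps, each changing one factor. This
shows that, in the homotopy category, $Y(T^{\otimes l})$ is an iterated
extension of the complexes
$E^{\otimes u}\otimes Y(T)\otimes V^{\otimes(l-1-u)}$. So it suffices to bound
the cohomological degrees of
\[
\bigl(E^{\otimes v}\otimes Y(T)^{\otimes n}\bigr)^{\GL(E)},
\]
uniformly in $v$.

Let $U_1=\C^n$, $U_2=\C^v$ and $U=U_1\oplus U_2$. Put
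\[
Q=\bigl(\Sym(E\otimes U)\otimes\mathcal O\bigr)^{\GL(E)}
=\Sym(V\otimes U)/\mathfrak a,
\]
where $\mathfrak a$ corresponds to the $(a+1)\times(b+1)$ rectangle. The
complex above is the multilinear weight space, for $\GL(U_1)\times\GL(U_2)$,
of the Koszul complex of $Q$ over $\Sym(V\otimes U_1)$. If it has cohomology
in degree $p$, then $\Tor_{n-p}^{\Sym(V\otimes U_1)}(Q,\C)$ is nonzero in
$U_1$-degree $n$.

Compute this group from the minimal resolution of $Q$ over $\Sym(V\otimes U)$.
That resolution must have a generator of homological degree $n-p$ and
$U_1$-degree $n$, hence of total degree at least $n$. By \eqref{rw},
$p\leqslant C\sqrt{n+1}$, where $C$ depends only on $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Choose $a,b$ such that $M=M^\flat$. Taking minimal generators repeatedly gives
a resolution
\[
\cdots\to(X_1\otimes A)^\flat\to(X_0\otimes A)^\flat\to M\to0,
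\]
where the $X_l$ are graded and $X_l=X_l^\flat$. Its value on $\C^{a|b}$ is the
minimal free resolution of $M(\C^{a|b})$ over
$A(\C^{a|b})=\Sym(P_0)\otimes\Lambda(P_1)$. Here $P_0$ and $P_1$ are the even
and odd parts of $P(\C^{a|b})$.

Filter $M(\C^{a|b})$ by the powers of the nilpotent ideal $(P_1)$. Each
subquotient $N$ is a finitely generated $\Sym(P_0)$-module, and its $\Tor$
over $A(\C^{a|b})$ is
\[
\Tor^{\Sym(P_0)}(N,\C)\otimes\Tor^{\Lambda(P_1)}(\C,\C).
\]
The first factor is finite dimensional, and $\Lambda(P_1)$ is Koszul. Hence
there is $c\geqslant 0$ such that each $X_l$ is finite and lies in degrees
between $l-c$ and $l+c$.

If $\Tor_i^A(M,\C)_n\neq0$, then
$\Tor^A_{i-l}((X_l\otimes A)^\flat,\C)_n\neq0$ for some $l$. Lemma \ref{flat}
gives $n-i\leqslant c+C\sqrt{n+c+1}$, and this implies
$n\leqslant i+C'\sqrt{i+1}$.
\end{proof}

\section{Veronese subalgebras and examples}\label{examples}

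\subsection{Veronese subalgebras}

\begin{proof}[Proof of Corollary \ref{main4}]
Choose $c\geqslant1$ such that $t_q(R)\leqslant cq$ for all $q\geqslant1$.
Evaluate on a vector space $V$, and let $s_p$ be the top degree of
$\Tor_p^{R}(\C,\C)$. The change of rings spectral sequence
\[
\Tor_p^R(\C,\C)\otimes\Tor_q^A(R,\C)\Longrightarrow\Tor^A_{p+q}(\C,\C)
\]
gives
\[
s_p\leqslant\max\Bigl\{p,\ \max_{1\leqslant q<p}\bigl(s_{p-q-1}+t_q(R)\bigr)\Bigr\}.
\]
By induction $s_p\leqslant cp$, so
$\sup_{p\geqslant2}(s_p-1)/(p-1)\leqslant2c$. Backelin's theorem \cite{Ba}
states that the $k$-th Veronese subalgebra is Koszul whenever $k$ is at least
this supremum. We may therefore take $k_0=\lceil2c\rceil$.
\end{proof}

\subsection{Examples}

\begin{example}[Optimality]\label{optimal}
Let $P=\Sym^2$ and $R=\bigoplus_n\Sym^{2n}$. This algebra is hook-bounded and
has an isolated singularity. The functor $\Tor_i^A(R,\C)_n$ is the sum of the
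$\bS_\lambda$ with $\lambda$ self-conjugate, $|\lambda|=2n$, and Durfee square
of side $2(n-i)$; see \cite{JPW,RR}. The square partition of side $2q$ gives
$i=2q^2-q$ and $n-i=q\geqslant\sqrt{i/2}$. So the square root in Theorems
\ref{main2} and \ref{main3} cannot be improved.
\end{example}

\begin{remark}
In characteristic $3$, the algebra of Example \ref{optimal} is not
asymptotically Koszul. The multilinear part of $\Tor_i^A(R,-)_n$ is the
reduced homology, in degree $i-1$, of the matching complex on $2n$ vertices
\cite{RR}. For $2n=3i+1\geqslant 10$, the integral homology group is $\Z/3$
\cite{Bo}.
\end{remark}

\begin{example}[Incomplete linear systems]
Let $Q$ be any finite functor. Let $U\subset\Sym^aQ$ be a subfunctor with no
nonzero zero on any super vector space. We claim that the algebra
$R\subset\Sym(Q)$ generated by $P=U\cdot Q$ has an isolated singularity.

Each nonzero point of $R(V)$ is nonzero on a product $uq$ of even elements.
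The degree zero part of $R(V)[1/uq]$ contains all ratios $q'/q$ and $u'/u$. It
also contains $q^a/u$, because a power of $q$ lies in the ideal generated by
$U(V)$. Thus $R(V)[1/uq]$ is a localization of the full Veronese algebra,
which is smooth away from its vertex.

For $Q=\Sym^2$ and $a\geqslant2$, one can take
$U=\bS_{(2a)}\oplus\bS_{(2^a)}$. Indeed, a nonzero form restricts nontrivially
to $\C^{1|0}$ or to $\C^{0|2}$, and on these two spaces $U=\Sym^aQ$. Here the
Krull dimension of $R(V)$ grows quadratically with $\dim V$.
\end{example}

\begin{example}[Secant varieties]
Let $R$ be the coordinate ring of the $r$-th secant variety of the $d$-th
Veronese embedding, or of the Pl\"ucker embedding of the Grassmannian of
$d$-planes. Its constituents have at most $r$ rows in the first case and at
most $rd$ rows in the second. Every finitely generated $R$-module is then
hook-bounded. By Theorem \ref{main3}, the $i$-th syzygies of $R(V)$ have
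degree at most $i+C\sqrt{i+1}$, where $C$ depends only on $r$ and $d$.
\end{example}

\end{document}
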